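\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Integral pinching of minimal submanifolds]
{Sharp integral pinching for four-dimensional minimal submanifolds in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an integral inequality of Simons type, with the optimal threshold
$S=4$, for all closed four-dimensional minimal submanifolds in spheres, in
any codimension. Equality characterizes the great sphere, the Clifford
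hypersurfaces and the Veronese embedding of $\mathbb{C}P^2$. Then, we show
that a submanifold which is not totally geodesic satisfies
$\|(S-\Lambda)_+\|_{L^2}\geq c\,(4-\Lambda)$ for all $\Lambda\in[0,4)$, with
a universal constant $c>0$.
\end{abstract}

\maketitle

\section{Introduction}

Minimal submanifolds $M^n$ of the unit sphere $\mathbb{S}^{n+q}$ are the
critical points of the volume functional. If $M$ is closed, the squared norm
$S$ of its second fundamental form satisfies the {\it Simons inequality}
(see \cite{S68})
$$
\int_M S\Big(S-\frac{n}{2-1/q}\Big)\,v_g\geq 0,
$$
whose equality case was determined in \cite{CdCK70,L69}. For $q\geq2$,
A.-M.~Li and J.~Li \cite{LL92} replaced the threshold by $2n/3$ (see also
\cite{CX93}), and this value is optimal for surfaces.

Two kinds of rigidity results follow from such an inequality. The first is
a {\it pointwise gap}, i.e. a lower bound for $\max S$ when $M$ is not
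totally geodesic. For $n\geq3$, the bound $2n/3$ was improved in
\cite{Lei26,LZ26,XZ26}, and recently J.~Ge, K.~Jia and F.~Li \cite{GJL26}
obtained the sharp estimate $\max S\geq n$, together with its equality case.

The second kind is an {\it integral gap}, where no pointwise bound is
imposed. For instance, $M$ is totally geodesic if $\|S\|_{L^{n/2}}$ is small
(see \cite{Sh89,X94}). The Li--Li estimate allows one to replace $S$ by
$(S-\Lambda)_+$ in this statement, as long as $\Lambda<2n/3$. A lower bound
for $\max S$ gives no information of this type, and one may ask whether the
integral results also hold up to the threshold $n$.

We answer this question for $n=4$, the dimension in which an extremal
submanifold of higher codimension appears. We prove that every closed
minimal $M^4$ in $\mathbb{S}^{4+q}$, with second fundamental form $h$,
satisfies
$$
\int_M (S-4)\,\Psi\,v_g\geq 10^{-3}\int_M S\,|\nabla h|^2\,v_g,
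$$
where $\Psi$ is an explicit weight with $S^2\leq\Psi\leq\frac{10}3S^2$
(Theorem \ref{th: main}). From here we deduce a classification under a
pinching condition in the mean (Corollary \ref{cor: mean}), and an $L^2$ gap
for every $\Lambda<4$, of optimal order in $4-\Lambda$ and independent of
the codimension (Corollary \ref{cor: L2}). To our knowledge these integral
statements are new. Their pointwise consequence is the case $n=4$ of
\cite{GJL26}, and we claim no novelty for it. We do not settle the question
in other dimensions.

The proof couples the Simons formula with a Bochner formula for the Ricci
tensor. For hypersurfaces, such a coupling goes back to C.K.~Peng and
C.L.~Terng \cite{PT83}, and in higher codimension commutation identities
were used in \cite{Lei26,LZ26,XZ26}. Our weight involves the function
$\max|h(e,e)|^2$ of H.~Gauchman \cite{G86}. The result of \cite{GJL26} is
used only to identify the equality case.

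Section 2 fixes the notation and collects the known results that we need.
In Section 3 we first estimate the gradient terms (Proposition
\ref{prop: integral}), then prove an algebraic inequality (Proposition
\ref{prop: algebraic}), and finally combine the two.

Throughout, manifolds are smooth and connected, and submanifolds are
immersed. Tensor norms are summed over all indices, $X^\circ$ is the
trace-free part of a matrix $X$, and $\Delta=\trace\nabla^2$.

\section{Preliminaries}

Let $M^4$ be a minimal submanifold of $\mathbb{S}^{4+q}$, and let $A_\alpha$
be its Weingarten operators in an orthonormal normal frame. We set
$$
B=\sum_\alpha A_\alpha^2,\qquad b=|B^\circ|,\qquad
G_{\alpha\beta}=\langle A_\alpha,A_\beta\rangle,\qquad
s_\alpha=\langle A_\alpha,B^\circ\rangle .
$$
By the Gauss equation, $\Ric=3\Id-B$, so $b=|\Ric^\circ|$. We shall work with
the invariants
\begin{gather*}
I=|G|^2+\sum_{\alpha,\beta}|[A_\alpha,A_\beta]|^2-S^2,\\
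F=Sb^2-|s|^2,\qquad Q=F-\frac12\sum_\alpha|[A_\alpha,B]|^2,
\end{gather*}
and with the functions
\begin{equation}\label{eq: weight}
\psi=S-\frac43\max_{|e|=1}|h(e,e)|^2,\qquad
w=S+\min\Big\{\frac{S}{60},\frac{\psi}{6}\Big\}.
\end{equation}
For a unit vector $e$, the operator
$Z_e=\frac{2}{\sqrt3}(e\otimes e)^\circ$ has norm one. Thus $\sqrt\psi$ is
the distance from $h$ to the cone of all tensors $Z_e\otimes\xi$, with $\xi$
normal. This cone is invariant under parallel transport, so $\psi$ is
locally Lipschitz and
\begin{equation}\label{eq: grad psi}
|\nabla\psi|\leq2\sqrt\psi\,|\nabla h|\qquad\text{almost everywhere.}
\end{equation}

In our notation, the Simons formula \cite{S68,CdCK70} reads
\begin{equation}\label{eq: Simons}
\frac12\Delta S=|\nabla h|^2-I-S(S-4).
\end{equation}
If $M$ is closed, the Ricci commutation formula and an integration by parts
give Berger's identity (see \cite[Chapter 16]{B87})
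\begin{equation}\label{eq: Berger}
\int_M\Big(|\Div B|^2-\sum_{i,j,k}\nabla_kB_{ij}\nabla_iB_{kj}\Big)v_g
=\int_M\sum_{i<j}K_{ij}(b_i-b_j)^2\,v_g .
\end{equation}
Here $\{e_i\}$ is an orthonormal eigenbasis of $B$, with eigenvalues $b_i$,
and $K_{ij}$ are the sectional curvatures. We write $x_{ij}=h(e_i,e_j)$.
Since $\sum_ix_{ii}=0$, we have
\begin{equation}\label{eq: Q sectional}
Q=\sum_{i<j}k_{ij}(b_i-b_j)^2,\qquad
k_{ij}=\frac S4+\langle x_{ii},x_{jj}\rangle-|x_{ij}|^2 .
\end{equation}
By the Gauss equation, the integrand on the right-hand side of
\eqref{eq: Berger} is therefore $Q-(S-4)b^2$.

We shall use the case $n=4$ of the sharp pointwise gap.

\begin{theorem}[\cite{GJL26}]\label{th: GJL}
Let $M^4$ be a closed minimal submanifold of $\mathbb{S}^{4+q}$ with
$S\leq4$. Then either $M$ is totally geodesic, or $S\equiv4$ and, up to
congruence and finite covering, $M$ is one of the Clifford hypersurfaces
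$$
\mathbb{S}^1(1/2)\times\mathbb{S}^3(\sqrt3/2),\qquad
\mathbb{S}^2(1/\sqrt2)\times\mathbb{S}^2(1/\sqrt2)
$$
of a great sphere $\mathbb{S}^5$, or the Veronese embedding of
$\mathbb{C}P^2$ in a great sphere $\mathbb{S}^7$.
\end{theorem}

The submanifolds listed in Theorem \ref{th: GJL}, including the totally
geodesic one, will be called {\it standard}.

The next lemma follows from the Michael--Simon inequality in
$\mathbb{R}^{5+q}$, where the mean curvature vector of $M$ has constant
length.

\begin{lemma}[\cite{MS73}]\label{lem: Sobolev}
There is a universal constant $C_0$ such that, on every closed minimal
submanifold $M^4$ of a unit sphere,
$$
\|u\|_{L^4}^2\leq C_0\int_M(|\nabla u|^2+u^2)\,v_g,\qquad
\forall u\in C^\infty(M).
$$
\end{lemma}

Finally, we need some facts about triples with zero sum. The first two come
from $\sum\xi_i^4=\frac12|\xi|^4$, by polarization and by the Cauchy--Schwarz
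inequality. The last one is a case of Okumura's inequality \cite{O74}.

\begin{lemma}\label{lem: triples}
If $\xi,t\in\mathbb{R}^3$ and $\sum\xi_i=\sum t_i=0$, then
\begin{gather*}
6\sum\xi_i^2t_i^2=|\xi|^2|t|^2+2\langle\xi,t\rangle^2,\qquad
\Big|\sum\xi_it_i^2\Big|\leq\frac{|\xi||t|^2}{\sqrt6},\\
3|\xi_1\xi_2\xi_3|=\Big|\sum\xi_i^3\Big|\leq\frac{|\xi|^3}{\sqrt6}.
\end{gather*}
Moreover, $|(C^2)^\circ|=|C|^2/\sqrt6$ for every trace-free symmetric
$3\times3$ matrix $C$.
\end{lemma}

\section{Main results}

\subsection{The gradient terms}\quad

Let $L_{ijk}$ be a tensor on $\mathbb{R}^4$ which is symmetric and
trace-free in $j,k$, and put $v_k=\sum_iL_{iik}$. Denote by $L^s$ its
symmetrization and let $L^h=L-L^s$. We write
$$
L^h_{ijk}=L^0_{ijk}-\frac19\,(2v_i\delta_{jk}-v_j\delta_{ik}-v_k\delta_{ij}).
$$
Then $L^0$ is trace-free, and the trace of $L^s$ is $\frac23v$. It follows
that
\begin{equation}\label{eq: decomposition}
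\begin{gathered}
\sum L_{ijk}L_{jik}=|L^s|^2-\frac12|L^h|^2,\\
|L^h|^2=|L^0|^2+\frac29|v|^2,\qquad |L^s|^2\geq\frac29|v|^2.
\end{gathered}
\end{equation}
From now on, $\eta=10^{-3}$.

\begin{lemma}\label{lem: one matrix}
Let $A$ and $D$ be trace-free symmetric tensors on $\mathbb{R}^4$, of orders
two and three, and let $L_{ijk}=\sum_mA_{im}D_{mjk}$. Then, for every unit
vector $e$,
$$
3|L^0|^2\leq\Big((1-\eta)|A|^2+\min\Big\{\frac{|A|^2}{60},\,
\frac18\Big(|A|^2-\frac43\langle Ae,e\rangle^2\Big)\Big\}\Big)|D|^2 .
$$
\end{lemma}

\begin{proof}
We may assume that $A=\diag(\kappa_1,\ldots,\kappa_4)$, and that $e$ is a
basis vector whose eigenvalue has the largest absolute value. Put
$\psi_0=|A|^2-\frac43\max\kappa_i^2$. We have
$$
L^h_{ijk}=\Big(\kappa_i-\frac{\kappa_i+\kappa_j+\kappa_k}3\Big)D_{ijk}.
$$
Both $3|L^0|^2$ and $|D|^2$ split into sums over two types of blocks of
components of $D$, and it suffices to bound their ratio on each block.

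Consider first the permutations of $D_{ijk}$, where
$\{i,j,k,l\}=\{1,2,3,4\}$. The ratio is $|A|^2-\frac43\kappa_l^2$. Write
$A=aZ_e+A'$, with $|A'|^2=\psi_0$. The diagonal entries of $Z_e$ have square
at least $1/12$, so $a^2/12\leq2\kappa_l^2+2\psi_0$. Hence
$$
|A|^2\leq24\kappa_l^2+25\psi_0\leq200\Big(\frac43\kappa_l^2+\frac18\psi_0\Big),
$$
and the required bound holds on this block.

Next, fix $k$ and consider the components $f_i=D_{iik}$, $i\neq k$, together
with $D_{kkk}=-\sum f_i$. They contribute $3|f|^2+(\sum f_i)^2$ to $|D|^2$.
With $d_i=\kappa_i-\kappa_k$, their contribution to $3|L^0|^2$ is
$$
2\sum d_i^2f_i^2-\frac23\Big(\sum d_if_i\Big)^2
=2\max_t\Big(\sum t_id_if_i\Big)^2,
$$
where $t$ ranges over the unit vectors of $\mathbb{R}^3$ with zero sum. By
the Cauchy--Schwarz inequality, the ratio is at most
$$
\frac23\max_t\Big(\sum d_i^2t_i^2-\frac16\langle d,t\rangle^2\Big).
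$$
Write $d_i=\bar d+\xi_i$, with $\sum\xi_i=0$, and put
$a=\frac{\sqrt3}2|\bar d|$ and $\rho=|\xi|$. Then $a^2=\frac43\kappa_k^2$ and
$|A|^2=a^2+\rho^2$. By Lemma \ref{lem: triples}, the ratio is at most
$$
\frac23\Big(\bar d^2+\frac{2|\bar d|\rho}{\sqrt6}+\frac{\rho^2}3\Big)
=\frac{8a^2+4\sqrt2\,a\rho+2\rho^2}9=:\varphi(a,\rho).
$$
The largest eigenvalue of the quadratic form $\varphi$ is
$(5+\sqrt{17})/9<1-\eta+\frac1{60}$, which gives the first bound.

If $|\kappa_k|$ is maximal, then $\rho^2=\psi_0$, and
$\varphi\leq(1-\eta)|A|^2+\frac18\rho^2$ because
$(\frac19-\eta)(\frac{65}{72}-\eta)>\frac8{81}$. Otherwise
$\kappa_k^2\leq\frac12|A|^2$, i.e. $a\leq\sqrt2\rho$, and
$$
\frac{26}{27}|A|^2-\varphi=\frac2{27}(a-\sqrt2\rho)(a-5\sqrt2\rho)\geq0 .
$$
This gives the second bound.
\end{proof}

\begin{proposition}\label{prop: integral}
Let $M^4$ be a closed minimal submanifold of $\mathbb{S}^{4+q}$. Then
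$$
\int_M(S-4)(wS+6b^2)\,v_g\geq\int_M\big(6Q-wI+\eta S|\nabla h|^2\big)\,v_g .
$$
\end{proposition}

\begin{proof}
By the Codazzi equation, each $(h^\alpha_{ijk})$ is symmetric and
trace-free. Let $L_{ijk}=\sum_{\alpha,m}h^\alpha_{im}h^\alpha_{mjk}$. Then
$$
\nabla_kB_{ij}=L_{ijk}+L_{jik},\qquad \Div B=v=\frac12\nabla S .
$$
From \eqref{eq: decomposition} we get
$$
\sum\nabla_kB_{ij}\nabla_iB_{kj}=4|L^s|^2-\frac12|L^h|^2
\geq\frac79|v|^2-\frac12|L^0|^2,
$$
so \eqref{eq: Berger} implies
\begin{equation}\label{eq: first}
6\int_M\big(Q-(S-4)b^2\big)v_g\leq\int_M\Big(\frac43|v|^2+3|L^0|^2\Big)v_g .
\end{equation}

Apply Lemma \ref{lem: one matrix} for each $\alpha$, with a vector $e$ which
realizes the maximum in \eqref{eq: weight}. The triangle and Cauchy--Schwarz
inequalities give
\begin{equation}\label{eq: L0}
3|L^0|^2\leq\Big((1-\eta)S+\min\Big\{\frac S{60},\frac\psi8\Big\}\Big)|\nabla h|^2 .
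\end{equation}

On the other hand, multiplying \eqref{eq: Simons} by the Lipschitz function
$w$ and integrating, we obtain
\begin{equation}\label{eq: second}
\int_Mw\big(I+S(S-4)\big)v_g
=\int_M\big(w|\nabla h|^2+\langle\nabla w,v\rangle\big)v_g .
\end{equation}
Almost everywhere on the set where $w=\frac{61}{60}S$, the last integrand is
at least $\frac{61}{60}S|\nabla h|^2+2|v|^2$. Where $w=S+\frac16\psi$,
estimate \eqref{eq: grad psi} shows that it is at least
$$
\Big(S+\frac\psi6\Big)|\nabla h|^2+2|v|^2-\frac13\sqrt\psi\,|\nabla h||v|
\geq\Big(S+\frac\psi8\Big)|\nabla h|^2+\frac43|v|^2 .
$$
In both cases, by \eqref{eq: L0}, it is at least
$\frac43|v|^2+3|L^0|^2+\eta S|\nabla h|^2$. The result now follows from
\eqref{eq: first} and \eqref{eq: second}.
\end{proof}

\subsection{An algebraic inequality}\quad

Our next goal is to prove that $6Q\geq wI$ at every point. Both sides are
homogeneous of degree six in $h$, so in this subsection we assume that
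$S=1$.

Let $b_1$ be the largest eigenvalue of $B$. Until the end of the proof of
Lemma \ref{lem: Q}, the letters $j,k,l$ stand for a permutation of $2,3,4$,
and $\sum_j$ runs over $j=2,3,4$. We define
\begin{gather*}
z_j=\frac12(b_1+b_j-b_k-b_l),\qquad T=\sum_jz_j,\qquad
\nu^2=\sum_j\Big(z_j-\frac T3\Big)^2,\\
r_j=|x_{1j}|^2,\qquad r'_j=|x_{kl}|^2,\qquad p_j=\frac14|x_{kk}-x_{ll}|^2,\\
\gamma=\frac43|x_{11}|^2,\qquad m=2\sum_jr_j,\qquad
\mu=\sum_j\Big(2r'_j+\frac43p_j\Big).
\end{gather*}
Then
\begin{gather*}
z_k+z_l=b_1-b_j\geq0,\qquad z_k-z_l=b_k-b_l,\\
b^2=\sum_jz_j^2=\frac{T^2}3+\nu^2,\qquad \trace(B^\circ)^3=3z_2z_3z_4 .
\end{gather*}
Since $T=2b_1-\frac12$, we also have
\begin{equation}\label{eq: masses}
\gamma+m+\mu=1,\qquad T=1-\frac{m+3\mu}2\geq\frac12-\mu,\qquad \psi\leq m+\mu .
\end{equation}

\begin{lemma}\label{lem: I}
We have $I\leq2b^2$ and $I\leq\frac83F$.
\end{lemma}

\begin{proof}
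Let $H_{\alpha\beta}=(A_\alpha A_\beta+A_\beta A_\alpha)^\circ$. Since
$$
\sum_{\alpha,\beta}\Big(|[A_\alpha,A_\beta]|^2
+|A_\alpha A_\beta+A_\beta A_\alpha|^2\Big)=4|B|^2,
$$
we have $I=4b^2-|H|^2$.

Let $U_j$ be the diagonal matrix with entries $\frac12$ in positions $1,j$
and $-\frac12$ in positions $k,l$. The three matrices $U_j$ are orthonormal.
The symmetric operator $(\langle H_{\alpha\beta},U_j\rangle)_{\alpha,\beta}$
on the normal space is
$$
x_{11}\otimes x_{11}+x_{jj}\otimes x_{jj}+2x_{1j}\otimes x_{1j}
-x_{kk}\otimes x_{kk}-x_{ll}\otimes x_{ll}-2x_{kl}\otimes x_{kl},
$$
and its trace is $2z_j$. It has at most three eigenvalues of each sign, so
its squared norm is at least $\frac43z_j^2$. Thus
\begin{equation}\label{eq: four thirds}
|H|^2\geq\frac43b^2,
\end{equation}
and this holds for any family of symmetric $4\times4$ matrices, trace-free
or not. In the trace-free case $x_{11}+x_{jj}=-(x_{kk}+x_{ll})$, and the
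operator has at most two eigenvalues of each sign. Hence $|H|^2\geq2b^2$,
which is the first claim.

Now apply \eqref{eq: four thirds} to the family
$A_\alpha-\lambda_\alpha\Id$. This replaces $H_{\alpha\beta}$ by
$H_{\alpha\beta}-2(\lambda_\alpha A_\beta+\lambda_\beta A_\alpha)$, and
$B^\circ$ by $B^\circ-2\sum\lambda_\alpha A_\alpha$. We get
$$
|H|^2-16\langle\lambda,s\rangle+8|\lambda|^2+8G(\lambda,\lambda)
\geq\frac43\big(b^2-4\langle\lambda,s\rangle+4G(\lambda,\lambda)\big).
$$
As $G(\lambda,\lambda)\leq|\lambda|^2$, the choice $\lambda=s/2$ gives
$|H|^2\geq\frac43b^2+\frac83|s|^2$, which is the second claim.
\end{proof}

\begin{lemma}\label{lem: Q}
We have $Q\geq0$ and
\begin{equation}\label{eq: half}
Q\geq\frac12F-6z_2z_3z_4 .
\end{equation}
Moreover, $J=3Q-F$ is nonnegative and, if $z_2,z_3,z_4$ are positive,
\begin{equation}\label{eq: J}
J\geq6T\nu^2+6\mu\Big(\frac T3-\frac\nu{\sqrt6}\Big)^2 .
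\end{equation}
\end{lemma}

\begin{proof}
The numbers $k_{ab}$ in \eqref{eq: Q sectional} satisfy
$\sum_{c\neq a}k_{ac}=\frac34-b_a$. Hence $k_{1j}-k_{kl}=-z_j$, and the
three numbers $t_j=k_{1j}+k_{kl}$ have sum one. Substituting in
\eqref{eq: Q sectional}, we obtain
\begin{equation}\label{eq: Q t}
Q=\sum_j(1-t_j)z_j^2-6z_2z_3z_4 .
\end{equation}
Using $b_a=\sum_c|x_{ac}|^2$ and $\sum_ax_{aa}=0$, one finds
$$
1-t_j-2z_j=4p_j+4r'_j+r_k+r_l+r'_k+r'_l .
$$
Since $2\sum_jz_j^3-6z_2z_3z_4=3T\nu^2$ and $T\geq0$, it follows that
$$
Q=3T\nu^2+\sum_j\Big((z_k^2+z_l^2)(r_j+r'_j)+4z_j^2(p_j+r'_j)\Big)\geq0 .
$$
By definition, $F-Q=\sum_j\big(r_j(z_k+z_l)^2+r'_j(z_k-z_l)^2\big)$.
Therefore
$$
J=6T\nu^2+\sum_j\Big(r_j(z_k-z_l)^2+r'_j\big((z_k+z_l)^2+8z_j^2\big)
+8z_j^2p_j\Big)\geq0 .
$$

Suppose that all $z_j$ are positive. Then $b\leq T$, so
$\theta=\frac T3-\frac\nu{\sqrt6}\geq0$. The numbers $\xi_j=z_j-\frac T3$
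satisfy $|\xi_j|\leq\sqrt{2/3}\,\nu$, thus
$$
(z_k+z_l)^2+8z_j^2=12\Big(\frac T3+\frac{\xi_j}2\Big)^2+6\xi_j^2\geq12\theta^2 .
$$
If $(u_2,u_3,u_4)$ has zero sum, Lemma \ref{lem: triples} gives
$\sum_jz_ju_j^2\geq\theta|u|^2$, and so
$\sum_jz_j^2u_j^2\geq\theta^2|u|^2$. Applying this to the components of
$x_{33}-x_{44}$, $x_{44}-x_{22}$, $x_{22}-x_{33}$, we get
$\sum_jz_j^2p_j\geq\theta^2\sum_jp_j$. This proves \eqref{eq: J}.

Finally, let $\beta_a=b_a-\frac14$. We have
$\sum_a(\beta_a^2-\frac14b^2)b_a=3z_2z_3z_4$. Inserting
$b_a=\sum_c|x_{ac}|^2$ and $s=\sum_a\beta_ax_{aa}$, we obtain
$$
Q-\frac12F+6z_2z_3z_4=2\sum_a\beta_a^2|x_{aa}|^2-\frac12|s|^2
+\sum_{a<c}(\beta_a+\beta_c)^2|x_{ac}|^2 .
$$
The right-hand side is nonnegative by the Cauchy--Schwarz inequality.
\end{proof}

The remaining estimates will be needed when $\mu$ is small. We decompose
$$
A_\alpha=a_\alpha Z_{e_1}+
\begin{pmatrix}0&y_\alpha^T\\ y_\alpha&C_\alpha\end{pmatrix},
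\qquad \trace C_\alpha=0,
$$
so that $\gamma=\sum a_\alpha^2$, $m=2\sum|y_\alpha|^2$ and
$\mu=\sum|C_\alpha|^2$. Consider the trace-free $3\times3$ matrices
$$
Y=\sum_\alpha(y_\alpha y_\alpha^T)^\circ,\qquad
V=\sum_\alpha(C_\alpha^2)^\circ,\qquad N=\diag\Big(z_j-\frac T3\Big).
$$
Then $|N|=\nu$ and, by Lemma \ref{lem: triples}, $|V|\leq\mu/\sqrt6$.

\begin{lemma}\label{lem: block}
Let $I_0=\frac23m-m^2-2\mu+4\mu^2+\frac83m\mu$. Then
\begin{align}
6Q&=\frac43T^2(1-T)+(4+14T)\nu^2-\langle3V+Y,\,4TN+6N^2\rangle,
\label{eq: Q block}\\
I&\leq I_0+6\nu^2-8|Y|^2+4\langle Y,N\rangle-12\langle V,N\rangle .
\label{eq: I block}
\end{align}
\end{lemma}

\begin{proof}
The matrix $N$ is the trace-free part of the lower $3\times3$ block of $B$,
hence
\begin{equation}\label{eq: aC}
\sum_\alpha a_\alpha C_\alpha=\sqrt3\,(V+Y-N).
\end{equation}
Let $\widehat R_{abcd}=\sum_\alpha(h^\alpha_{ac}h^\alpha_{bd}
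-h^\alpha_{ad}h^\alpha_{bc})$. Its Ricci contraction is $-B$. Denote by $W$
its Weyl part, and let $E=(W_{1j1k})_{j,k\geq2}$. Then
$$
E=\frac{\sqrt3}2\sum_\alpha a_\alpha C_\alpha-Y+\frac12N=\frac12(3V+Y-2N).
$$
In dimension four $W_{1j1j}=W_{klkl}$ when $\{j,k,l\}=\{2,3,4\}$, so
$t_j=\frac13+2E_{jj}$. Substituting this and
$$
z_2z_3z_4=\frac{T^3}{27}-\frac{T\nu^2}6+\frac13\trace N^3
$$
in \eqref{eq: Q t}, we obtain \eqref{eq: Q block}.

Expanding the norms gives $I=2|B|^2+|\widehat R|^2-|G|^2-1$, while
$|\widehat R|^2=|W|^2+2b^2+\frac16$. Therefore
\begin{equation}\label{eq: I Weyl}
I=4b^2-\frac13+|W|^2-|G|^2,\qquad
|W|^2=8|E|^2+4\sum_{j,k,l\geq2}W_{1jkl}^2 .
\end{equation}

For $j,k,l\geq2$, put $P_{kjl}=\sum_\alpha(y_\alpha)_k(C_\alpha)_{jl}$ and
$X_{jkl}=P_{kjl}-P_{ljk}$. Since $B_{1k}=0$, we have
$W_{1jkl}=\widehat R_{1jkl}$. This tensor is trace-free, and it differs from
$X$ by a tensor of the form $c_k\delta_{jl}-c_l\delta_{jk}$. Thus
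$\sum W_{1jkl}^2\leq|X|^2$. As $P$ is symmetric in its last two indices,
$|X|^2\leq3|P|^2$. Also, by the triangle and Cauchy--Schwarz inequalities,
$$
|X|^2\leq\Big(\sum_\alpha\sqrt2\,|y_\alpha||C_\alpha|\Big)^2\leq m\mu .
$$
Consequently, $4\sum W_{1jkl}^2-4|P|^2\leq\frac83m\mu$.

Next, $|G|^2=|\sum_\alpha A_\alpha\otimes A_\alpha|^2$. Keeping only some of
the blocks of this tensor, and using \eqref{eq: aC}, we get
$$
|G|^2\geq\gamma^2+\frac{m^2}3+4|Y|^2+6|V+Y-N|^2+4|P|^2 .
$$
We insert these estimates in \eqref{eq: I Weyl}. By \eqref{eq: masses},
$$
\frac43T^2-\frac13-\gamma^2-\frac{m^2}3=\frac23m-m^2-2\mu+2\mu^2,
$$
and the terms involving $V,Y,N$ add up to
$$
6\nu^2+12|V|^2-8|Y|^2+4\langle Y,N\rangle-12\langle V,N\rangle .
$$
Since $12|V|^2\leq2\mu^2$, inequality \eqref{eq: I block} follows.
\end{proof}

\begin{proposition}\label{prop: algebraic}
At every point of a minimal submanifold $M^4$ of $\mathbb{S}^{4+q}$ we have
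$6Q\geq wI$.
\end{proposition}

\begin{proof}
Write $w=1+\delta$. By \eqref{eq: masses},
$0\leq\delta\leq\min\{\frac1{60},\frac{m+\mu}6\}$. Suppose that
$6Q<(1+\delta)I$. Then $I>0$, and Lemma \ref{lem: I} gives
$$
Q<\frac{61}{180}b^2,\qquad Q<\frac{61}{135}F .
$$
The second inequality implies $J<\frac{48}{61}Q$, $J<\frac{48}{135}F$ and,
by \eqref{eq: half}, $\frac{13}{270}F<6z_2z_3z_4$. Hence
\begin{equation}\label{eq: small J}
0\leq J<\frac4{15}b^2,\qquad J<45\,z_2z_3z_4 .
\end{equation}
In particular $z_2z_3z_4>0$. The sum of any two of the $z_j$ is
nonnegative, so all three are positive. Thus $x=\nu/T$ satisfies
$x^2\leq\frac23$, and \eqref{eq: J} becomes
\begin{equation}\label{eq: J x}
J\geq T^2\Big(6Tx^2+\frac23\mu\big(1-\sqrt{3/2}\,x\big)^2\Big).
\end{equation}

We first show that $\mu<\frac3{20}$. Assume the contrary, and recall that,
for $c_1,c_2>0$,
\begin{equation}\label{eq: harmonic}
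c_1x^2+c_2\big(1-\sqrt{3/2}\,x\big)^2\geq\Big(\frac3{2c_1}+\frac1{c_2}\Big)^{-1}.
\end{equation}
If $T\leq\frac1{10}$, then $\mu\geq\frac12-T\geq4T$. By Lemma
\ref{lem: triples},
$$
z_2z_3z_4\leq T^3\Big(\frac1{27}-\frac{x^2}6+\frac{x^3}{3\sqrt6}\Big)
\leq T^3\Big(\frac1{27}-\frac{x^2}{18}\Big).
$$
So \eqref{eq: small J} and \eqref{eq: J x} give
$\frac{17}2x^2+\frac83(1-\sqrt{3/2}\,x)^2<\frac53$. By \eqref{eq: harmonic}
the left-hand side is at least $\frac{136}{75}$, a contradiction.

If $T\geq\frac1{10}$, we use $J<\frac4{15}T^2(\frac13+x^2)$ instead.
Together with \eqref{eq: J x} and \eqref{eq: harmonic}, it gives
$$
\frac1\mu+\frac1{6T-4/15}>\frac{15}2 .
$$
For $T\geq\frac7{20}$, the left-hand side is at most
$\frac{20}3+\frac6{11}<\frac{15}2$. For $\frac1{10}\leq T\leq\frac7{20}$, it
is at most $(\frac12-T)^{-1}+(6T-\frac4{15})^{-1}$. This function is convex,
with values $\frac{11}2$ and $\frac{20}3+\frac6{11}$ at the endpoints, and we
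reach a contradiction again.

Thus $\mu<\frac3{20}$ and $\frac7{20}<T\leq1$. On this interval
$T^2\leq\frac{15}{86}(6T-\frac4{15})$, and from
$6T\nu^2\leq J<\frac4{15}b^2$ we obtain $\nu<\frac18$.

We now apply Lemma \ref{lem: block}. We have
$-8|Y|^2+4\langle Y,N\rangle\leq\frac12\nu^2$,
$\frac83m\mu-m^2\leq\frac{16}9\mu^2$ and $12|V|\nu\leq0.62\,\mu$. So
\eqref{eq: I block} implies $I\leq\frac23m+\frac{13}2\nu^2$, and
\begin{equation}\label{eq: delta I}
\delta I\leq\frac23m\delta+\frac{13}{120}\nu^2 .
\end{equation}
Subtracting \eqref{eq: I block} from \eqref{eq: Q block}, we get
\begin{align*}
6Q-I\geq{}&\frac43T^2(1-T)-I_0+(14T-2)\nu^2\\
&+8|Y|^2-\langle Y,4(1+T)N+6N^2\rangle\\
&+\langle V,12(1-T)N-18N^2\rangle .
\end{align*}
Since $|(N^2)^\circ|\leq\nu/(8\sqrt6)$, the second line is at least
$-\frac12(T+1.08)^2\nu^2$, and the third is at least
$-(13-12T)\mu\nu/\sqrt6$. By concavity, checking $T=\frac7{20}$ and $T=1$,
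$$
14T-2-\frac12(T+1.08)^2-\frac{13}{120}\geq12T-\frac52 .
$$
Moreover, for $\frac7{20}\leq T\leq1$,
$$
\Big(12T-\frac52\Big)\nu^2-\frac{(13-12T)\mu\nu}{\sqrt6}
\geq-\frac{(13-12T)^2}{24(12T-5/2)}\,\mu^2\geq-2\mu^2 .
$$
Using \eqref{eq: delta I}, we conclude that
$6Q-(1+\delta)I\geq\Phi-\frac23m\delta$, where
\begin{align*}
\Phi&=\frac43T^2(1-T)-I_0-2\mu^2\\
&=4\mu+\frac{m^2}3-12\mu^2-\frac{20}3m\mu+\frac{(m+3\mu)^3}6 .
\end{align*}

If $m\leq\frac1{10}$, then
$\Phi\geq\mu+\frac13m^2\geq\frac19m(m+\mu)\geq\frac23m\delta$. If
$\frac1{10}\leq m\leq1$, it suffices to show that $\Phi\geq m/90$. As $\Phi$
is concave in $\mu$ on $[0,\frac3{20}]$, we only check the endpoints. For
$\mu=0$ we have $\Phi\geq m^2/3>m/90$. For $\mu=\frac3{20}$, we bound the
cubic term from below by its tangent line at $m=0.65$, and get
$$
\Phi-\frac m{90}\geq\frac{m^2}3-0.41\,m+0.158>0 .
$$
Hence $6Q\geq(1+\delta)I$, contrary to our assumption.
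\end{proof}

\subsection{The integral inequality and its consequences}\quad

With $w$ as in \eqref{eq: weight}, define
$$
\Psi=wS+6|\Ric^\circ|^2 .
$$
The eigenvalues of $B$ lie in $[0,\frac34S]$ and have sum $S$, so
$b^2\leq\frac38S^2$. It follows that
\begin{equation}\label{eq: Psi}
S^2\leq\Psi\leq\frac{10}3S^2 .
\end{equation}

\begin{theorem}\label{th: main}
Let $M^4$ be a closed minimal submanifold of $\mathbb{S}^{4+q}$, $q\geq1$.
Then
\begin{equation}\label{eq: main}
\int_M(S-4)\,\Psi\,v_g\geq10^{-3}\int_MS\,|\nabla h|^2\,v_g .
\end{equation}
In particular, $\int_M(S-4)\Psi\,v_g\geq0$, with equality if and only if $M$
is standard.
\end{theorem}

\begin{proof}
Inequality \eqref{eq: main} follows from Propositions \ref{prop: integral}
and \ref{prop: algebraic}. If its left-hand side vanishes, then
$S|\nabla h|^2=0$. Since $|\nabla S|^2\leq4S|\nabla h|^2$, the function $S$ is
constant, and by \eqref{eq: Psi} it equals $0$ or $4$. Theorem \ref{th: GJL}
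shows that $M$ is standard. The converse is clear.
\end{proof}

From \eqref{eq: Psi} and Theorem \ref{th: main} we obtain a classification in
which $S$ is allowed to exceed $4$.

\begin{corollary}\label{cor: mean}
Let $M^4$ be a closed minimal submanifold of $\mathbb{S}^{4+q}$. If
$$
10\int_MS^2(S-4)_+\,v_g\leq3\int_MS^2(4-S)_+\,v_g,
$$
then $M$ is standard.
\end{corollary}

The gradient term in \eqref{eq: main} yields the $L^2$ gap.

\begin{corollary}\label{cor: L2}
There is a universal constant $c>0$ such that every closed minimal
submanifold $M^4$ of $\mathbb{S}^{4+q}$ which is not totally geodesic
satisfies
$$
\|(S-\Lambda)_+\|_{L^2}\geq c\,(4-\Lambda),\qquad\forall\Lambda\in[0,4).
$$
\end{corollary}

\begin{proof}
By \eqref{eq: Psi},
$$
(S-4)\Psi\leq\frac{10}3S^2(S-\Lambda)_+-(4-\Lambda)S^2 .
$$
Using \eqref{eq: main}, the bound $|\nabla S|^2\leq4S|\nabla h|^2$ and the
H\"older inequality, we get
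$$
\frac1{4000}\int_M|\nabla S|^2\,v_g+(4-\Lambda)\int_MS^2\,v_g
\leq\frac{10}3\,\|(S-\Lambda)_+\|_{L^2}\,\|S\|_{L^4}^2 .
$$
By Lemma \ref{lem: Sobolev}, the left-hand side is at least
$\frac{4-\Lambda}{16000\,C_0}\|S\|_{L^4}^2$. As $S\not\equiv0$, we can take
$c=3/(160000\,C_0)$.
\end{proof}

\begin{remark}
The standard submanifolds with $S\equiv4$ show that, in Corollary
\ref{cor: L2}, both the threshold $4$ and the linear dependence on
$4-\Lambda$ are optimal. The constants $10^{-3}$, $10/3$ and $c$ are not
claimed to be optimal. We do not know whether the unweighted inequality
$\int_MS(S-4)\,v_g\geq0$ holds in every codimension.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B87} A.L.~Besse, {\it Einstein Manifolds}, Springer, 1987.

\bibitem{CX93} Q.~Chen, S.~Xu, {\it Rigidity of compact minimal submanifolds
in a unit sphere}, Geom. Dedicata 45 (1993), 83--88.

\bibitem{CdCK70} S.S.~Chern, M.~do Carmo, S.~Kobayashi, {\it Minimal
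submanifolds of a sphere with second fundamental form of constant length},
in Functional Analysis and Related Fields, Springer, 1970, 59--75.

\bibitem{G86} H.~Gauchman, {\it Minimal submanifolds of a sphere with bounded
second fundamental form}, Trans. Amer. Math. Soc. 298 (1986), 779--791.

\bibitem{GJL26} J.~Ge, K.~Jia, F.~Li, {\it The sharp first gap for minimal
submanifolds in spheres}, arXiv:2611.08126.

\bibitem{L69} H.B.~Lawson, {\it Local rigidity theorems for minimal
hypersurfaces}, Ann. of Math. 89 (1969), 187--197.

\bibitem{Lei26} L.~Lei, {\it Rigidity of minimal submanifolds in spheres of
higher codimension}, arXiv:2609.04393.

\bibitem{LL92} A.-M.~Li, J.~Li, {\it An intrinsic rigidity theorem for
minimal submanifolds in a sphere}, Arch. Math. 58 (1992), 582--594.

\bibitem{LZ26} F.~Li, Y.~Zhao, {\it A curvature gap for minimal submanifolds
in spheres}, arXiv:2608.16095.

\bibitem{MS73} J.H.~Michael, L.M.~Simon, {\it Sobolev and mean-value
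inequalities on generalized submanifolds of $\mathbb{R}^n$}, Comm. Pure Appl.
Math. 26 (1973), 361--379.

\bibitem{O74} M.~Okumura, {\it Hypersurfaces and a pinching problem on the
second fundamental tensor}, Amer. J. Math. 96 (1974), 207--213.

\bibitem{PT83} C.K.~Peng, C.L.~Terng, {\it The scalar curvature of minimal
hypersurfaces in spheres}, Math. Ann. 266 (1983), 105--113.

\bibitem{Sh89} C.L.~Shen, {\it A global pinching theorem of minimal
hypersurfaces in the sphere}, Proc. Amer. Math. Soc. 105 (1989), 192--198.

\bibitem{S68} J.~Simons, {\it Minimal varieties in Riemannian manifolds},
Ann. of Math. 88 (1968), 62--105.

\bibitem{X94} H.W.~Xu, {\it $L_{n/2}$-pinching theorems for submanifolds with
parallel mean curvature in a sphere}, J. Math. Soc. Japan 46 (1994), 503--515.

\bibitem{XZ26} H.W.~Xu, E.T.~Zhao, {\it The pinching constant for closed
minimal submanifolds of high codimension in the sphere}, arXiv:2609.04631.

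\end{thebibliography}

\end{document}
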